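\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\vin}{v^{\mathrm{in}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Viscosity of Variable Rank]{Well-Posedness of Symmetric Hyperbolic--Parabolic Systems with Viscosity of Variable Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
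We remove the constant rank hypothesis from the local Cauchy theory of quasilinear symmetric hyperbolic--parabolic systems on $\T^d$. The viscosity tensor is nonnegative and of comparable size in all space directions, and its rank may vary arbitrarily with the state. Under a quantitative Frobenius condition on this tensor, we prove well-posedness in $H^s$ for every $s>d/2+1$, uniformly in the strength of the viscosity, together with the inviscid limit in $H^s$. For symmetric tensors, the condition is necessary and sufficient for all systems with the given viscosity to be well posed with Lipschitz dependence in $L^2$. The same condition, weakened by the square root of a logarithm, is necessary and sufficient for all of them to be well posed in $C^\infty$. The two conditions coincide for analytic tensors. They always hold for systems of two equations, and they can fail for three equations even if the viscosity is positive definite at all states but one.
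\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the local solvability of hyperbolic--parabolic systems in which the number of diffusing components depends on the state. On the torus $\T^d=(\R/2\pi\Z)^d$, $d\ge1$, these systems read
\begin{equation}\label{sys}
A_0(v)v_t+A_l(v)\partial_lv=\epsilon\,\partial_l\big(K_{lk}(v)\partial_kv\big)+g(v),
\end{equation}
and we prescribe the initial data
\begin{equation}\label{data}
v|_{t=0}=\vin(x),\quad x\in\T^d.
\end{equation}
The unknown $v$ takes values in an open set $\cV\subset\R^n$, the parameter $\epsilon$ lies in $[0,1]$, and repeated indices $l,k$ are summed from $1$ to $d$. The vector $g$ and the $n\times n$ matrices $A_0$, $A_l$, $K_{lk}$ are smooth on $\cV$. The matrices $A_0,\dots,A_d$ are symmetric, and $A_0$ is positive definite. Viscous conservation laws with a strongly convex entropy take the form \eqref{sys} in the entropy variables \cite{KS}.

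We measure the viscosity by the matrices
\[
D(v)=\frac12\sum_{l=1}^d\big(K_{ll}+K_{ll}^\top\big)(v),\qquad \sigma(v)=D(v)^{1/2}.
\]
Our standing hypothesis (H) is that on each compact subset of $\cV$, for some $C_0\ge 1$ and all $X_1,\dots,X_d,w,z\in\R^n$, $\xi\in\R^d$,
\begin{align}
&\la K_{lk}X_k,X_l\ra\ge0,\tag{H1}\label{H1}\\
&|\la K_{lk}w,z\ra|\le C_0|\sigma w||\sigma z|\quad\text{for each } l,k,\tag{H2}\label{H2}\\
&\xi_l\xi_k\la K_{lk}w,w\ra\ge C_0^{-1}|\xi|^2|\sigma w|^2.\tag{H3}\label{H3}
\end{align}
Condition \eqref{H1} says that the entropy production is nonnegative, and it gives $D\ge0$. Condition \eqref{H2} follows from \eqref{H1} by the Cauchy--Schwarz inequality if the Onsager relations
\begin{equation}\label{ons}
K_{lk}^\top=K_{kl}
\end{equation}
hold. Condition \eqref{H3} is the Legendre--Hadamard condition relative to $D$, and is automatic for $d=1$. Thus in one dimension (H) holds for every smooth symmetric matrix $K(v)\ge0$. Nothing is assumed about the rank of $D$ or the sets on which it changes.

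We write $|f|_p=\|f\|_{L^p(\T^d)}$, $\|f\|_s=\|f\|_{H^s(\T^d)}$ and $\int f=\int_{\T^d}f\,dx$. The scalar products of $\R^n$ and $L^2$ are $\la\cdot,\cdot\ra$ and $(\cdot,\cdot)$. The derivative of a function $G(v)$ in the direction $w$ is $G'(v)[w]$.

\subsection{Existence theories for viscosities of constant rank}\ \\

For $\epsilon=0$, system \eqref{sys} is symmetric hyperbolic and is well posed in $H^s$ for $s>d/2+1$; see Kato \cite{Kato}. Vol'pert--Hudjaev \cite{VH} and Kawashima \cite{Kaw} treated systems made of a hyperbolic block and a uniformly parabolic block. Kawashima--Shizuta \cite{KS} showed that conservation laws can be put in such a normal form if the kernel of the viscosity, in the entropy variables, is a fixed subspace. Serre \cite{Se1,Se2} derived the normal form from entropy dissipation and the constancy of the range of the viscosity, and lowered the regularity of the data from $s>d/2+2$ to $s>d/2+1$. Adogbo--Danchin \cite{AD} went further down, to Besov spaces adapted to the two blocks.

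Druet--Hopf--J\"ungel \cite{DHJ} found a normal form for a class of cross-diffusion systems whose kernel moves with the state but has constant dimension. They also pointed out that, for general symmetric systems with a rank-deficient diffusion, the commutators in the higher order estimates may not be controlled.

\subsection{Viscosities whose rank changes}\ \\

All the viscous results above start by splitting the unknowns into hyperbolic and parabolic ones. There is no such splitting near a state where the rank changes, for instance where the viscosity or the heat conductivity of a fluid switches off.

The known results in this situation rely on scalar diffusion coefficients. The linear scalar theory is presented by Ole\u{\i}nik--Radkevi\v{c} \cite{OR}. Gerencs\'er--Gy\"ongy--Krylov \cite{GGK} treated linear systems with a scalar principal part, assuming that the antisymmetric part of the first order symbol is bounded by the square root of the principal symbol. Among nonlinear systems, Geng--Li--Zhu \cite{GLZ} obtained estimates uniform in $\epsilon$ for the compressible Navier--Stokes equations with a viscosity that vanishes in the vacuum. Cuvillier--Fanelli--Salguero \cite{CFS} solved Kolmogorov's turbulence model with a vanishing eddy viscosity.

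This leaves a basic question: \emph{for which viscosity tensors is the Cauchy problem for \eqref{sys} well posed?} To our knowledge, no general criterion was available when the rank varies, even for $d=1$. We answer the question for all tensors satisfying (H) and \eqref{ons}. The positive part of the answer does not use \eqref{ons}.

\subsection{The Frobenius conditions and main results}\ \\

Up to terms of order zero, the linearization of \eqref{sys} at $v$ is
\[
\underbrace{A_0w_t+A_l\partial_lw}_{\text{Symmetric hyperbolic}}
=\underbrace{\epsilon\,\partial_l(K_{lk}\partial_kw)}_{\text{Degenerate elliptic}}
+\underbrace{\epsilon\,K_{lk}'[\partial_lw]\partial_kv}_{\text{First order}}.
\]
The last term is not symmetric, and the diffusion cannot absorb it in directions where $\sigma$ is small. Its antisymmetric part is described by
\begin{equation}\label{Omega}
\Omega_{lk}(v;q)(w,z)=\la K_{lk}'(v)[w]q,z\ra-\la K_{lk}'(v)[z]q,w\ra .
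\end{equation}
For fixed $q\in\R^n$, this is the exterior derivative of the one-form $\la K_{lk}(v)q,dv\ra$ on $\cV$. For $\vartheta\in\{0,1\}$, consider the increasing function
\[
\phi_\vartheta(m)=m\big(\log(e+1/m)\big)^{\vartheta/2}\quad(m>0),\qquad\phi_\vartheta(0)=0.
\]

\begin{definition}[\textbf{Frobenius conditions}]
The tensor $K$ satisfies $(\mathrm F_\vartheta)$ if on each compact subset of $\cV$ there is a constant $C$ such that
\[
|\Omega_{lk}(v;q)(w,z)|\le C\phi_\vartheta\big(|\sigma(v)w|+|\sigma(v)z|\big)
\]
for all $l,k$ and all unit vectors $q,w,z$.
\end{definition}

Clearly $(\mathrm F_0)$ implies $(\mathrm F_1)$. Both imply that the differentials of these one-forms vanish on their common kernel $\ker\sigma$, as in the theorem of Frobenius. They also restrict $K$ at the states where it is invertible but nearly singular.

\begin{definition}[\textbf{Lipschitz solution}]
A Lipschitz solution on $[0,T]$ is a continuous map $v:[0,T]\times\T^d\to\cV$, with $\nabla v$ bounded and $v_t\in L^2(0,T;H^{-1})$, that satisfies \eqref{data} and solves \eqref{sys} in $L^2(0,T;H^{-1})$.
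\end{definition}

Fix $s>d/2+1$, a compact set $\cK\subset\cV$ and $R>0$. We consider data with
\begin{equation}\label{class}
\vin(\T^d)\subset\cK,\qquad\|\vin\|_s\le R.
\end{equation}

\begin{theorem}[\textbf{Uniform Regularity}]\label{th1}
Assume {\rm(H)} and $(\mathrm F_0)$. There are $T_*,C_*>0$, independent of $\epsilon\in[0,1]$, such that for all data satisfying \eqref{class}, problem \eqref{sys}--\eqref{data} has a unique Lipschitz solution on $[0,T_*]$. It satisfies
\[
v\in C([0,T_*];H^s),\qquad\sup_{0\le t\le T_*}\|v(t)\|_s\le C_*,
\]
and the map $(\epsilon,\vin)\mapsto v$ is continuous from $[0,1]\times H^s$ to $C([0,T_*];H^s)$ on this set of data. Two such solutions with the same $\epsilon$ obey
\begin{equation}\label{lip}
\sup_{0\le t\le T_*}|\tilde v(t)-v(t)|_2\le C_*|\tilde v(0)-v(0)|_2.
\end{equation}
\end{theorem}

Under the weaker condition, the loss of derivatives is at most proportional to time.

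\begin{theorem}[\textbf{Smooth Solutions}]\label{th2}
Assume {\rm(H)} and $(\mathrm F_1)$. There are $T_*,\beta,C_*>0$, independent of $\epsilon\in[0,1]$ and with $s-\beta T_*>d/2+1$, such that for all data satisfying \eqref{class}, problem \eqref{sys}--\eqref{data} has a unique Lipschitz solution on $[0,T_*]$, and
\[
\sup_{0\le t\le T_*}\|v(t)\|_{s-\beta t}\le C_*.
\]
If $\vin$ is smooth, then $v\in C^\infty([0,T_*]\times\T^d)$, and $v$ depends continuously on $(\epsilon,\vin)$ in the $C^\infty$ topologies.
\end{theorem}

\begin{theorem}[\textbf{Inviscid Limit}]\label{th3}
Assume {\rm(H)} and $(\mathrm F_0)$. Let $v^0\in C([0,T];H^s)$ solve \eqref{sys}--\eqref{data} with $\epsilon=0$. For small $\epsilon$, the solution $v^\epsilon$ with the same data exists on $[0,T]$, and $v^\epsilon\to v^0$ in $C([0,T];H^s)$ as $\epsilon\to0$. If moreover $s\ge2$, then
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|v^\epsilon(t)-v^0(t)\|_{r}\le C\epsilon^{1-r/s},\qquad0\le r\le s.
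\end{equation}
\end{theorem}

Neither Frobenius condition can be weakened.

\begin{theorem}[\textbf{Ill-Posedness}]\label{th4}
Let $\epsilon=1$ and let $A_0$ be given. Suppose that $K$ satisfies \eqref{H1} and \eqref{ons}, but not $(\mathrm F_\vartheta)$. Then there are smooth symmetric matrices $A_l$, a smooth $g$, smooth stationary solutions $\bar v_\nu$ of \eqref{sys}, and smooth data $\vin_\nu\ne\bar v_\nu$, such that $\bar v_\nu$ and $\vin_\nu$ have the same limit in $C^\infty(\T^d;\cV)$ as $\nu\to\infty$ and the following holds.

Fix a compact set $\cK\subset\cV$ and $R>0$, and put $t_\nu=\nu^{-1/4}$. For all large $\nu$, every solution $v\in C([0,t_\nu];C^2)\cap C^1([0,t_\nu];C^0)$ with data $\vin_\nu$, values in $\cK$ and $\sup_t\|v(t)\|_{C^2}\le R$ satisfies
\begin{equation}\label{growth}
|v(t_\nu)-\bar v_\nu|_2\ge\nu\,|\vin_\nu-\bar v_\nu|_2.
\end{equation}
If $\vartheta=1$, then for all large $\nu$ no such solution exists.
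\end{theorem}

Call the Cauchy problem \emph{well posed in $C^\infty$} if every $\cV$-valued smooth datum has a $C^\infty$ neighborhood whose elements have unique smooth solutions on a common time interval, depending continuously on the data. Call it \emph{$L^2$-stable} if, in addition, an estimate of the form \eqref{lip} holds on such neighborhoods.

\begin{corollary}[\textbf{Characterization}]\label{cor}
Let $\epsilon=1$, let $A_0$ be given, and assume {\rm(H)} and \eqref{ons}.
\begin{enumerate}
\item The Cauchy problem is well posed in $C^\infty$ for all symmetric $A_l$ and all $g$ if and only if $(\mathrm F_1)$ holds.
\item It is well posed in $C^\infty$ and $L^2$-stable for all symmetric $A_l$ and all $g$ if and only if $(\mathrm F_0)$ holds.
\item If $K$ is real analytic, then $(\mathrm F_0)$ and $(\mathrm F_1)$ are equivalent.
\end{enumerate}
\end{corollary}

The conditions are easy to check in the following cases.

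\begin{proposition}\label{prop}
\begin{enumerate}
\item Under {\rm(H)}, condition $(\mathrm F_0)$ holds if $n\le2$, or if $\dim\ker D\le1$ at every state.
\item Both {\rm(H)} and $(\mathrm F_0)$ hold for every finite sum
\begin{equation}\label{forces}
K_{lk}=\sum_r\kappa_r\,(y_r')^\top Z^r_{lk}\,y_r'.
\end{equation}
Here $\kappa_r:\cV\to[0,\infty)$ and $y_r:\cV\to\R^{n_r}$ are arbitrary smooth maps, and each $Z^r(v)$ is a smooth tensor that satisfies \eqref{H1} and $\xi_l\xi_k\la Z^r_{lk}p,p\ra>0$ for $\xi\neq0$, $p\ne0$.
\item Let $d=1$, $n=3$, and let $\tau$ be the second component of $v$. Let
\[
K=\theta\otimes\theta+\kappa(v)I,\qquad\theta=(1,0,a(\tau)),
\]
with $a$ and $\kappa\ge0$ smooth. Then $(\mathrm F_\vartheta)$ holds if and only if $|a'|\le C\phi_\vartheta(\sqrt\kappa)$ locally.
\end{enumerate}
\end{proposition}

\begin{remark}
The form \eqref{forces} means that entropy is produced by gradients of state functions, with coefficients that may switch off independently. It contains the block tensors of \cite{KS,Se2} that satisfy \eqref{H1}, and the systems of \cite{DHJ}. It also contains the Navier--Stokes--Fourier system of an ideal gas with positive density and temperature in $d\ge2$. There $y_1$ is the velocity and $y_2$ the temperature. The shear viscosity $\kappa_1$ and the heat conductivity $\kappa_2$ may be any smooth nonnegative functions of the state, and the bulk viscosity is a nonnegative multiple of $\kappa_1$.
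\end{remark}

\begin{remark}
In Proposition \ref{prop}(3), take $a=\tau$ and $\kappa=|v|^2$. This polynomial matrix is positive definite except at $v=0$, yet it violates $(\mathrm F_1)$. The choice $\sqrt\kappa=e^{-1/\tau^2}$, $a'=\tau^{-1}e^{-1/\tau^2}$ satisfies $(\mathrm F_1)$ but not $(\mathrm F_0)$. So the two thresholds in Corollary \ref{cor} are different.
\end{remark}

\begin{remark}
Corollary \ref{cor} classifies viscosity tensors. It does not say that every system with a given bad tensor is ill posed. The system constructed in Theorem \ref{th4} has a source term, and its hyperbolic part need not be in conservation form. We do not prove well-posedness for tensors that violate \eqref{H3}.
\end{remark}

Section 2 collects the tools. Section 3 constructs solutions in four steps:
\begin{enumerate}
\item we truncate the coefficients and add an artificial viscosity $\eta$ (Section 3.1);
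\item we prove an energy inequality for the linearized viscous term, where two Lyapunov equations replace the normal form (Section 3.2);
\item we paralinearize the viscous flux in norms weighted by $\sigma(v)$, and obtain estimates independent of $(\eta,\epsilon)$ (Section 3.3);
\item we let $\eta\to0$ (Section 3.4).
\end{enumerate}
For a scalar viscosity coefficient, the absorption of commutators by a dissipation weighted with its square root, uniformly in $(\eta,\epsilon)$, is a technique of \cite{GLZ}; see also \cite{OR,CFS}. The time-dependent Sobolev index is as in Colombini--Lerner \cite{CL}. Theorems \ref{th1} and \ref{th2} are proved in Section 4, and Theorem \ref{th3} in Section 5. Section 6 proves Theorem \ref{th4} by the logarithmic convexity method of Agmon--Nirenberg \cite{AN}. Section 7 proves Corollary \ref{cor} and Proposition \ref{prop}.

\section{Preliminaries}

We quote three known results. The first concerns square roots of matrices.

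\begin{lemma}[\cite{Fr,PS}]\label{root}
Let $P$ be a $C^2$ map from $\R^n$ to the nonnegative symmetric matrices, with bounded second derivatives. Then $P^{1/2}$ is Lipschitz, with a constant that depends only on this bound and the dimensions.
\end{lemma}

The second is Calder\'on's commutator estimate.

\begin{lemma}[\cite{Ca,Ta1}]\label{cald}
Let $T$ be the Fourier multiplier on $\T^d$ with symbol $h(\xi/|\xi|)$ for $\xi\ne0$ and $0$ for $\xi=0$, where $h$ is smooth on the unit sphere. There is $N_0=N_0(d)$ such that, for Lipschitz $a$,
\[
|[T,a]\partial_kf|_2\le C\|h\|_{C^{N_0}}|\nabla a|_\infty|f|_2.
\]
\end{lemma}

The third is the solvability of uniformly parabolic systems.

\begin{lemma}[{\cite[Chapter 15]{Ta2}}]\label{parab}
Consider $v_t=B_{lk}(v)\partial_l\partial_kv+G(v,\nabla v)$ on $\T^d$, with smooth coefficients defined for all $v\in\R^n$. Suppose that the eigenvalues of $\xi_l\xi_kB_{lk}$ have real part at least $c|\xi|^2$, where $c>0$. Then smooth data give a smooth solution on a maximal interval $[0,T_m)$. If $T_m<\infty$, some Sobolev norm of the solution is unbounded on this interval.
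\end{lemma}

Next we fix a dyadic decomposition. Let $\varphi$ be smooth and radial, with $0\le\varphi\le1$, $\varphi=1$ for $|\xi|\le1$ and $\varphi=0$ for $|\xi|\ge2$. Let $S_j$ have symbol $\varphi(2^{-j}\xi)$ for $j\ge0$, and let $S_j=0$ for $j<0$. For $i,j\ge0$ and $\tau\in[0,1]$ put
\[
\Delta_j=S_j-S_{j-1},\qquad f_j=\Delta_jf=\psi_j*f,\qquad v^{i,\tau}=S_{i-1}v+\tau v_i .
\]
Convolutions are taken over $\R^d$, and $\int_{\R^d}|y|^r|\psi_j|\,dy\le C_r2^{-jr}$. If $\|v\|_{W^{1,\infty}}\le L$, then
\begin{equation}\label{low}
|v^{i,\tau}-v|_\infty\le CL2^{-i},\qquad|\nabla^rv^{i,\tau}|_\infty\le C_rL2^{i(r-1)}\quad(r\ge1).
\end{equation}

Fix $s_0\in(d/2+1,s)$. A sequence $\mu=(\mu_j)_{j\ge0}$ is a \emph{weight of order $M$}, where $M$ is an integer, if $\mu_0=1$ and $2^{s_0}\le\mu_{j+1}/\mu_j\le2^{M-1}$. We set
\[
\|f\|_{(\mu)}^2=\sum_j\mu_j^2|f_j|_2^2,\qquad
\gamma_{ji}=\begin{cases}2^{(i-j)M},&i\le j,\\2^{i-j},&i>j.\end{cases}
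\]
Since $s_0>1$, the numbers $\gamma_{ji}\mu_j/\mu_i$ decay geometrically in $|i-j|$. Hence, for any nonnegative sequence $(c_i)$,
\begin{equation}\label{schur}
\sum_j\mu_j^2\Big(\sum_i\gamma_{ji}c_i\Big)^2\le C\sum_i\mu_i^2c_i^2.
\end{equation}
We need the usual composition and commutator estimates in the following form.

\begin{lemma}\label{moser}
Let $G$ be smooth on $\R^n$ and $\|v\|_{W^{1,\infty}}\le L$. With $C=C(G,L,M)$,
\begin{gather*}
\|G(v)\|_{(\mu)}\le C\big(1+\|v\|_{(\mu)}\big),\\
|[\Delta_j,G(v)]f|_2\le C\sum_i\gamma_{ji}\big(2^{-i}|f_i|_2+|f|_\infty|\Delta_iG(v)|_2\big).
\end{gather*}
\end{lemma}

\begin{proof}
Following Meyer \cite{Me}, write $G(v)=G(0)+\sum_iG_iv_i$ with $G_i=\int_0^1G'(v^{i,\tau})\,d\tau$. By \eqref{low}, $|\nabla^rG_i|_\infty\le C2^{ir}$. Bernstein's inequality gives $|\Delta_j(G_iv_i)|_2\le C\min\{1,2^{(i-j)M}\}|v_i|_2$, and \eqref{schur} yields the first estimate.

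For the second, split $a=G(v)$ into $S_{j-3}a$ and $a-S_{j-3}a$. The commutator with the first part involves only the $f_i$ with $|i-j|\le3$, and has operator norm at most $C2^{-j}|\nabla a|_\infty$ on $L^2$. The commutator with the second part is bounded by $C|f|_\infty|a-S_{j-3}a|_2$.
\end{proof}

The last lemma divides a matrix by a nearly singular one. Its constant does not depend on the smallest eigenvalue of the divisor.

\begin{lemma}\label{lyap}
Let $\varsigma$ and $X$ be Lipschitz matrix fields on $\T^d$, with $\varsigma$ symmetric and positive definite. Suppose that $|\la Xw,z\ra|\le\kappa(|\varsigma w|+|\varsigma z|)$ for all unit vectors $w,z$. Then the solution $Y$ of
\[
\varsigma Y+Y\varsigma=X
\]
is Lipschitz, is antisymmetric if $X$ is, and satisfies almost everywhere
\[
|Y|\le C\kappa,\qquad|\varsigma\nabla Y|+|(\nabla Y)\varsigma|\le C\big(|\nabla X|+\kappa|\nabla\varsigma|\big),\qquad C=C(n,d).
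\]
\end{lemma}

\begin{proof}
At a given point, take an orthonormal eigenbasis of $\varsigma$, with eigenvalues $\varsigma_a$. Then $Y_{ab}=X_{ab}/(\varsigma_a+\varsigma_b)$, which gives the antisymmetry and the bound on $Y$. The matrix $Y$ is a smooth function of $(\varsigma,X)$, so it is Lipschitz. Differentiating the equation gives
\[
\varsigma\,\partial Y+(\partial Y)\varsigma=\partial X-(\partial\varsigma)Y-Y\partial\varsigma .
\]
Solve for $\partial Y$ in the same basis and use $\varsigma_a/(\varsigma_a+\varsigma_b)\le1$.
\end{proof}

\section{Uniform Regularity}

In this section and the next, (H) and $(\mathrm F_\vartheta)$ hold for a fixed $\vartheta\in\{0,1\}$.

\subsection{Truncation and artificial viscosity}\ \\

Choose $\chi\in C_c^\infty(\cV;[0,1])$ equal to $1$ near $\cK$. For $\epsilon,\eta\in[0,1]$, define on $\R^n$
\[
\hat A_0=\chi A_0+(1-\chi)I,\quad\hat A_l=\chi A_l,\quad\hat g=\chi g,\quad\hat K_{lk}=\epsilon\chi^2K_{lk}+\eta\,\delta_{lk}I.
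\]
These coefficients, $\hat A_0^{-1}$, and all their derivatives are bounded uniformly in $(\eta,\epsilon)$. Since $|\hat\sigma w|^2=\epsilon\chi^2|\sigma w|^2+d\eta|w|^2$, hypothesis (H) holds for $\hat K$ on $\R^n$ with a uniform constant. The same is true of $(\mathrm F_\vartheta)$. Indeed,
\[
\hat\Omega_{lk}=\epsilon\chi^2\Omega_{lk}+2\epsilon\chi\big(\chi'[w]\la K_{lk}q,z\ra-\chi'[z]\la K_{lk}q,w\ra\big).
\]
For unit vectors and $m=|\sigma w|+|\sigma z|$, conditions \eqref{H2} and $(\mathrm F_\vartheta)$ therefore give
\[
|\hat\Omega_{lk}|\le C\sqrt\epsilon\chi\,\phi_\vartheta(m)\le C\phi_\vartheta(\sqrt\epsilon\chi m)\le C\phi_\vartheta(|\hat\sigma w|+|\hat\sigma z|).
\]

We drop the hats until the end of Section 4, and study
\begin{equation}\label{app}
A_0(v)v_t=\cN(v):=\partial_lF_l-A_l(v)\partial_lv+g(v),\qquad F_l=K_{lk}(v)\partial_kv.
\end{equation}
In Sections 3.2 and 3.3, $v$ satisfies $\|v\|_{W^{1,\infty}}\le L$, and $\sigma$ stands for $\sigma(v(x))$ when it multiplies a function of $x$. Constants $c,C>0$ may depend on $L$ and on the uniform bounds above, but never on $(\eta,\epsilon)$. A dependence on the order $M$ of a weight is indicated by a subscript.

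By Lemma \ref{root}, $\sigma$ is uniformly Lipschitz on $\R^n$. This yields a matrix form of Glaeser's inequality \cite{Gl}.

\begin{lemma}
At every state and for all $p,w,z\in\R^n$,
\begin{equation}\label{gl}
|\la K_{lk}'[p]w,z\ra|\le C|p|\big(|\sigma w||z|+|w||\sigma z|\big).
\end{equation}
\end{lemma}

\begin{proof}
Take unit vectors, and put $m=|\sigma(v)w|+|\sigma(v)z|$ and $f(t)=\la K_{lk}(v+tp)w,z\ra$. By \eqref{H2} and the Lipschitz bound on $\sigma$, we have $|f(t)|\le C(m+|t|)^2$. Since $|f''|\le C$, Taylor's formula gives $|f'(0)|\le C(m+t)^2/t$ for $t>0$. Take $t=m$, or let $t\to0$ if $m=0$.
\end{proof}

We use $(\mathrm F_\vartheta)$ through the inequality $\phi_\vartheta(m)\le\phi_\vartheta(m+\lambda^{-1})$. For $\lambda\ge e$ and unit vectors, it gives
\begin{equation}\label{Flam}
|\Omega_{lk}(v;q)(w,z)|\le C\ell^{1/2}\big(|\sigma w|+|\sigma z|+\lambda^{-1}\big),\qquad\ell=(\log\lambda)^\vartheta .
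\end{equation}

\subsection{The linearized viscous term}\ \\

At our level of regularity $\nabla^2v$ need not be bounded. Its role is taken by
\[
\Gamma=\Gamma(v)=1+\sum_j\big(|\nabla v_j|_\infty+|\sigma\nabla^2v_j|_\infty\big).
\]
The dissipation is measured by
\[
h_j=|\sigma\nabla v_j|_2,\qquad\cD_\mu=\sum_j\mu_j^2h_j^2 .
\]

\begin{lemma}\label{gam}
For every weight $\mu$,
\begin{gather}
|\nabla(\sigma\nabla v)|_\infty+|\cN(v)|_\infty\le C\Gamma,\label{g1}\\
\Gamma\le C\big(1+\|v\|_{(\mu)}+\cD_\mu^{1/2}\big).\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{H2}, $|K_{lk}w|\le C|\sigma w|$. Thus the gradients of $\sigma\nabla v_j$ and $K_{lk}(v)\partial_kv_j$ are bounded by $C(|\nabla v_j|+|\sigma\nabla^2v_j|)$. Summing over $j$ gives \eqref{g1}.

Since $\sigma(v(x))$ is Lipschitz, any scalar kernel $\psi$ satisfies
\begin{equation}\label{conv}
|\sigma(\psi*f)|\le|\psi|*|\sigma f|+C\big(|y||\psi|\big)*|f|.
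\end{equation}
Apply this to $\nabla^2v_j=\nabla S_{j+1}\nabla v_j$ and use the Cauchy--Schwarz inequality. Together with Bernstein's inequality, this gives
\[
|\nabla v_j|_\infty+|\sigma\nabla^2v_j|_\infty\le C2^{j(1+d/2)}\big(h_j+|v_j|_2\big).
\]
As $\mu_j\ge2^{js_0}$ and $s_0>d/2+1$, \eqref{g2} follows.
\end{proof}

The principal part is controlled by a degenerate Korn inequality.

\begin{lemma}\label{korn}
For all $w\in H^1$,
\[
\int\la K_{lk}(v)\partial_kw,\partial_lw\ra\ge c|\sigma\nabla w|_2^2-C|w|_2^2.
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the square root of the symmetric part of the $dn\times dn$ matrix $(K_{lk})$. It is Lipschitz by \eqref{H1} and Lemma \ref{root}, and the left-hand side equals $|\Sigma(v)\nabla w|_2^2$. Put $\Sigma_\xi w=\Sigma(\xi\otimes w)$. For $1/2\le|\xi|\le2$, conditions \eqref{H2} and \eqref{H3} give $c|\sigma w|\le|\Sigma_\xi w|\le C|\sigma w|$.

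Let $\sigma^+$ be the pseudoinverse of $\sigma$, let $\Pi$ be the orthogonal projection onto $\ker\sigma$, and put $U_\xi=\Sigma_\xi\sigma^+$. Then $U_\xi$ is linear in $\xi$, and on this annulus
\[
|U_\xi|\le C,\qquad\Sigma_\xi=U_\xi\sigma,\qquad U_\xi^\top U_\xi+\Pi\ge cI.
\]
Since $\Pi\sigma=0$, the matrix $P_l(v,\xi)=\xi_l(U_\xi^\top U_\xi+\Pi)^{-1}U_\xi^\top$ satisfies $P_l\Sigma_\xi=\xi_l\sigma$. It is Borel in $v$, and all its $\xi$-derivatives are uniformly bounded on the annulus. Cut it off in $\xi$ and expand it in a Fourier series on $(-\pi,\pi)^d$. For $|\xi|=1$ we obtain
\[
P_l(v,\xi)=\sum_{p\in\Z^d}P_{l,p}(v)e^{\mathrm{i}p\cdot\xi},\qquad|P_{l,p}|\le C_N(1+|p|)^{-N}\quad\text{for all }N.
\]
Let $T_p$ be the multiplier with symbol $e^{\mathrm{i}p\cdot\xi/|\xi|}$. Testing on exponentials shows that
\[
\sigma\partial_lw=\sum_pP_{l,p}(v)\Sigma(v)T_p\nabla w
=\sum_pP_{l,p}(v)\Big(T_p\big(\Sigma(v)\nabla w\big)-[T_p,\Sigma(v)]\nabla w\Big).
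\]
By Lemma \ref{cald}, the last commutator is at most $C(1+|p|)^{N_0}|w|_2$ in $L^2$. Hence $|\sigma\nabla w|_2\le C(|\Sigma(v)\nabla w|_2+|w|_2)$.
\end{proof}

Now define
\[
B_lw=K_{lk}'(v)[w]\partial_kv,\qquad\cQ_v(w)=\int\la K_{lk}(v)\partial_kw+B_lw,\partial_lw\ra .
\]
The Frobenius condition enters the estimates only through the next lemma.

\begin{lemma}\label{lin}
If $\Gamma<\infty$, then for all $w\in H^1$ and $\lambda\ge e$,
\[
\cQ_v(w)\ge c|\sigma\nabla w|_2^2-C\big(\Gamma+(\log\lambda)^\vartheta\big)|w|_2^2-\lambda^{-2}|\nabla w|_2^2.
\]
\end{lemma}

\begin{proof}
Fix $l$. Put $\varsigma=\sigma+\lambda^{-1}I$, so that $|\varsigma z|\ge\max\{|\sigma z|,\lambda^{-1}|z|\}$ and $|\nabla\varsigma|\le C$. We split $B_l$ into a symmetric Lipschitz matrix and a part controlled by $\varsigma$.

\underline{Step 1}: a Lipschitz approximation of $B_l$. Let $w\in\R^n$ be a constant vector. By \eqref{gl} and Lemma \ref{lyap},
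\[
K_{lk}'(v)[w]=\varsigma Y_k[w]+Y_k[w]\varsigma,\qquad|Y_k[w]|+|(\nabla Y_k[w])\varsigma|\le C|w|,
\]
where $Y_k[w]$ is linear in $w$. Hence $B_l=B^{(1)}+B^{(2)}$, with
\[
B^{(1)}w=Y_k[w]\,\sigma\partial_kv,\qquad B^{(2)}w=(\varsigma+\lambda^{-1}I)Y_k[w]\,\partial_kv .
\]
Since $|\varsigma^{-1}\sigma|\le1$ in operator norm, we also have $|(\nabla Y_k[w])\sigma|\le C|w|$. Using \eqref{g1}, we get
\begin{equation}\label{B12}
|\nabla B^{(1)}|\le C\Gamma,\qquad|\la B^{(2)}w,z\ra|\le C|w||\varsigma z|.
\end{equation}

\underline{Step 2}: symmetrization. Let $X=B^{(1)}-(B^{(1)})^\top$. By \eqref{Omega},
\[
\la Xw,z\ra=\Omega_{lk}(v;\partial_kv)(w,z)-\la B^{(2)}w,z\ra+\la B^{(2)}z,w\ra .
\]
For unit vectors, \eqref{Flam} and \eqref{B12} bound this by $C\ell^{1/2}(|\varsigma w|+|\varsigma z|)$. Lemma \ref{lyap} provides an antisymmetric $Y$ with
\[
X=\varsigma Y+Y\varsigma=\varsigma Y-(\varsigma Y)^\top,\qquad|Y|\le C\ell^{1/2},\qquad|\nabla(\varsigma Y)|\le C(\Gamma+\ell^{1/2}).
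\]
Therefore $S=B^{(1)}-\varsigma Y$ is symmetric, and
\[
|\nabla S|\le C(\Gamma+\ell^{1/2}),\qquad|\la(B_l-S)w,z\ra|\le C\ell^{1/2}|w||\varsigma z|.
\]

\underline{Step 3}: integration. For $w\in H^1$ we have $\int\la Sw,\partial_lw\ra=-\frac12\int\la(\partial_lS)w,w\ra$. Thus
\[
\Big|\int\la B_lw,\partial_lw\ra\Big|\le C\ell^{1/2}|w|_2\big(|\sigma\nabla w|_2+\lambda^{-1}|\nabla w|_2\big)+C(\Gamma+\ell^{1/2})|w|_2^2.
\]
Lemma \ref{korn} and Young's inequality complete the proof.
\end{proof}

\subsection{A priori estimates independent of $(\eta,\epsilon)$}\ \\

In this subsection $v$ is smooth. We show that each dyadic block of the flux is the linearized flux of $v_j$, up to a remainder that the dissipation can absorb. Put
\[
R_{j,l}=\Delta_jF_l-K_{lk}(v)\partial_kv_j-B_lv_j .
\]

\begin{lemma}\label{para}
For every $z\in L^2$,
\begin{equation}\label{Rj}
|(R_{j,l},z)|\le C_M\sum_i\gamma_{ji}\Big(\big(h_i+\Gamma|v_i|_2\big)2^{-j}|z|_2+|v_i|_2|\sigma z|_2\Big).
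\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat one term $F=K(v)\partial v$, where $K=K_{lk}$ and $\partial=\partial_k$. Write $Bw=K'(v)[w]\partial v$ and $R_j=\Delta_jF-K(v)\partial v_j-Bv_j$. The telescoping sum of $K(S_iv)\partial S_iv$ gives $F=\sum_i(a_i\partial v_i+b_iv_i)$, where
\[
a_i=\int_0^1K(v^{i,\tau})\,d\tau,\qquad b_iw=\int_0^1K'(v^{i,\tau})[w]\partial v^{i,\tau}\,d\tau .
\]
As $\Delta_j\Delta_i=0$ for $|i-j|\ge2$,
\begin{equation}\label{dec}
\begin{split}
R_j={}&\sum_i\big([\Delta_j,a_i]\partial v_i+[\Delta_j,b_i]v_i\big)\\
&+\sum_{|i-j|\le1}\big((a_i-K(v))\Delta_j\partial v_i+(b_i-B)\Delta_jv_i\big).
\end{split}
\end{equation}

\underline{Step 1}: the coefficients. By \eqref{g1},
\[
\big|\sigma(v(x))\big(\nabla v(y)-\nabla v(x)\big)\big|\le C\Gamma|x-y|.
\]
For $i\ge1$, the function $v^{i,\tau}$ is the convolution of $v$ with a kernel of integral one at scale $2^{-i}$. Hence
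\begin{equation}\label{wlow}
|\sigma(\nabla v^{i,\tau}-\nabla v)|\le C\Gamma2^{-i},\qquad|\sigma\nabla^{r+1}v^{i,\tau}|\le C_r\Gamma2^{i(r-1)}\quad(r\ge1).
\end{equation}
For $i=0$ these bounds follow from \eqref{low}. For $x\in\T^d$ and $w,z\in\R^n$, set
\[
N_i=|\sigma w||z|+|w||\sigma z|+2^{-i}|w||z|,\qquad N_i^*=|w||\sigma z|+2^{-i}\Gamma|w||z|,
\]
with $\sigma=\sigma(v(x))$. We claim that, at $x$ and for $r\ge1$,
\begin{equation}\label{coef}
\begin{aligned}
|\la(a_i-K(v))w,z\ra|&\le C2^{-i}N_i,&\qquad|\la(\nabla^ra_i)w,z\ra|&\le C_r2^{i(r-1)}N_i,\\
|\la(b_i-B)w,z\ra|&\le CN_i^*,&|\la(\nabla^rb_i)w,z\ra|&\le C_r2^{ir}N_i^*.
\end{aligned}
\end{equation}
Indeed, let $u=v^{i,\tau}$. Taylor's formula, the chain rule and \eqref{low} give
\begin{align*}
K(u)-K(v)&=K'(v)[u-v]+O(2^{-2i}),\\
\nabla^r\big(K(u)\big)&=K'(v)[\nabla^ru]+O(2^{i(r-2)}),\\
K'(u)[w]\partial u-Bw&=K'(v)[w](\partial u-\partial v)+O(2^{-i}|w|),\\
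\nabla^r\big(K'(u)[w]\partial u\big)&=K'(v)[w]\nabla^r\partial u+O(2^{i(r-1)}|w|).
\end{align*}
In the second and fourth lines, the error contains the terms with at least two differentiated factors $u$, and the cost of replacing $K'(u)$ by $K'(v)$. Apply \eqref{gl} to the leading terms and use \eqref{low} and \eqref{wlow}. This proves \eqref{coef}.

\underline{Step 2}: the commutators. For a smooth matrix $a$, and $f=v_i$ or $f=\partial v_i$,
\[
[\Delta_j,a]f(x)=\int_{\R^d}\psi_j(y)\big(a(x-y)-a(x)\big)f(x-y)\,dy .
\]
If $i\le j-2$, the symbol of $\Delta_j$ vanishes to infinite order on the spectrum of $f$. Then $\int\psi_j(y)y^\alpha f(x-y)\,dy=0$ for all $\alpha$, so $a(x)$ may be replaced by any Taylor polynomial of $a$ at $x$. Take $r=M+1$ if $i\le j-2$, and $r=1$ otherwise. In both cases $|\la[\Delta_j,a]f(x),z(x)\ra|$ is at most
\[
C_r\int_0^1\!\!\int_{\R^d}|\psi_j(y)||y|^r\big|\la\nabla^ra(x-\tau y)f(x-y),z(x)\ra\big|\,dy\,d\tau .
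\]
Insert \eqref{coef}. There $\sigma$ is evaluated at $x-\tau y$. Move it to $x-y$ when it acts on $f$, and to $x$ when it acts on $z$; each move changes it by $O(|y|)$. Integration in $x$ and $y$ yields
\begin{align*}
|([\Delta_j,a_i]\partial v_i,z)|&\le C_r2^{(i-j)(r-1)}\Big(\big(h_i+(1+2^{i-j})|v_i|_2\big)2^{-j}|z|_2+2^{i-j}|v_i|_2|\sigma z|_2\Big),\\
|([\Delta_j,b_i]v_i,z)|&\le C_r2^{(i-j)r}|v_i|_2\Big(|\sigma z|_2+(2^{-i}\Gamma+2^{-j})|z|_2\Big).
\end{align*}
With our choice of $r$, both are bounded by the $i$-th term on the right of \eqref{Rj}.

\underline{Step 3}: the diagonal terms. For $|i-j|\le1$, inequality \eqref{conv} gives $|\sigma\Delta_j\partial v_i|_2\le C(h_i+|v_i|_2)$. By the left column of \eqref{coef}, the second sum in \eqref{dec} also obeys \eqref{Rj}.
\end{proof}

We can now close the energy estimate. Given a sequence $\mu$ and $\beta>0$, put
\[
\mu_j(t)=2^{-\vartheta\beta tj}\mu_j,\qquad E_\mu(t)=\sum_j\mu_j(t)^2\big(A_0(v)v_j,v_j\big).
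\]
Then $E_\mu(t)$ is comparable to $\|v(t)\|_{(\mu(t))}^2$, with constants that depend only on $A_0$.

\begin{lemma}\label{energy}
There is $\beta>0$, depending on $L$ but not on $\mu$ or $M$, with the following property. If $v$ is a smooth solution of \eqref{app}, then
\begin{equation}\label{main}
\frac{d}{dt}E_\mu+c\,\cD_{\mu(t)}\le C_M\Gamma\,(1+E_\mu)
\end{equation}
as long as $\|v\|_{W^{1,\infty}}\le L$ and $\mu(t)$ is a weight of order $M$.
\end{lemma}

\begin{proof}
Apply $\Delta_j$ to $v_t=A_0^{-1}\cN$ and multiply by $A_0$:
\[
A_0\partial_tv_j+A_l\partial_lv_j=\partial_l\big(K_{lk}\partial_kv_j+B_lv_j+R_{j,l}\big)+r_j,
\]
where
\[
r_j=A_0[\Delta_j,A_0^{-1}]\cN-[\Delta_j,A_l]\partial_lv+\Delta_jg(v).
\]
Take the scalar product with $v_j$. We have $|v_t|_\infty\le C\Gamma$ by \eqref{g1}. Using the symmetry of $A_0$ and $A_l$, and Lemma \ref{lin} with $\lambda=2^{j+2}$, we find
\begin{equation}\label{ej}
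\frac12\frac d{dt}(A_0v_j,v_j)+ch_j^2\le C(\Gamma+\vartheta j)|v_j|_2^2+|(R_{j,l},\partial_lv_j)|+|r_j|_2|v_j|_2 .
\end{equation}

Abbreviate $V=1+\|v\|_{(\mu(t))}$ and $\cD=\cD_{\mu(t)}$. Taking $z=\partial_lv_j$ in \eqref{Rj} and using \eqref{schur}, we get
\begin{equation}\label{sumR}
\sum_j\mu_j(t)^2|(R_{j,l},\partial_lv_j)|\le C_M\big(\cD^{1/2}V+\Gamma V^2\big).
\end{equation}
Taking the supremum over $|z|_2=1$ in \eqref{Rj} gives instead
\[
|\Delta_jF_l|_2\le C(h_j+|v_j|_2)+|R_{j,l}|_2\le C_M\sum_i\gamma_{ji}\big(h_i+\Gamma|v_i|_2\big).
\]
Moreover,
\[
2^{-j}|\Delta_j\cN|_2\le C\Big(\sum_l|\Delta_jF_l|_2+|v_j|_2+|[\Delta_j,A_l]\partial_lv|_2+|\Delta_jg(v)|_2\Big).
\]
By Lemma \ref{moser} and \eqref{schur}, the last two terms have $\mu(t)$-weighted $\ell^2$ norm at most $C_MV$. So the sequence $2^{-j}|\Delta_j\cN|_2$ has weighted norm at most $C_M(\cD^{1/2}+\Gamma V)$. Now apply Lemma \ref{moser} with $f=\cN$ and use $|\cN|_\infty\le C\Gamma$:
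\begin{equation}\label{sumr}
\Big(\sum_j\mu_j(t)^2|r_j|_2^2\Big)^{1/2}\le C_M\big(\cD^{1/2}+\Gamma V\big).
\end{equation}

Multiply \eqref{ej} by $\mu_j(t)^2$ and sum. The time derivative of the weight contributes $-\vartheta\beta(\log2)\sum_jj\mu_j(t)^2(A_0v_j,v_j)$ to $\frac12E_\mu'$. For large $\beta$ this absorbs the terms $C\vartheta j|v_j|_2^2$, whose constant does not depend on $M$. Then \eqref{main} follows from \eqref{sumR}, \eqref{sumr} and Young's inequality.
\end{proof}

\subsection{Passing to the limit as $\eta\to0$}\ \\

\begin{lemma}\label{exist}
There are $T_*,\beta>0$ with $\vartheta\beta T_*\le s-s_0$ such that the following holds. For $\epsilon\in[0,1]$ and data satisfying \eqref{class}, problem \eqref{sys}--\eqref{data} has a Lipschitz solution on $[0,T_*]$. It takes values in a fixed compact set near which $\chi=1$, and
\begin{equation}\label{b1}
\int_0^{T_*}\big(\Gamma^2+|v_t|_\infty^2\big)\,dt\le C.
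\end{equation}
For every weight $\mu$ of order $M$ with $\mu_{j+1}/\mu_j\ge2^s$,
\begin{equation}\label{b2}
\sup_{0\le t\le T_*}\|v(t)\|_{(\mu(t))}^2+\int_0^{T_*}\cD_{\mu(t)}\,dt\le C_M\big(1+\|\vin\|_{(\mu)}^2\big).
\end{equation}
All constants are uniform in $\epsilon$ and in the data satisfying \eqref{class}.
\end{lemma}

\begin{proof}
\underline{Step 1}: a uniform life span. Take $\eta=1/N$ and the data $S_N\vin$. The symmetric part of $\xi_l\xi_kK_{lk}$ is at least $\eta|\xi|^2I$. Hence the eigenvalues of $\xi_l\xi_kA_0^{-1}K_{lk}$ have real part at least $c\eta|\xi|^2$, and Lemma \ref{parab} gives a smooth maximal solution of \eqref{app}.

Let $E$ and $\cD$ correspond to $\mu_j=2^{js}$. Then $E(0)\le E_*$, where $E_*$ is determined by $R$, $s$ and $A_0$. While $E\le E_*+1$ and $\vartheta\beta t\le s-s_0$, the $H^{s_0}$ norm of $v$ has a bound independent of $\beta$. This fixes $L$ by Sobolev embedding, and Lemma \ref{energy} then fixes $\beta$. On this time interval, \eqref{main}, \eqref{g2} and Young's inequality give
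\[
E'+\frac c2\cD\le C(1+E)^2\le C(2+E_*)^2 .
\]
By continuity, there is a uniform $T_*>0$ with $\vartheta\beta T_*\le s-s_0$ such that $E\le E_*+1$ and $\int\cD\,dt\le C$ on $[0,T_*]\cap[0,T_m)$. Lemma \ref{gam} gives \eqref{b1} there.

For any $\mu$ as in the statement, $\mu(t)$ is a weight for $t\le T_*$. So \eqref{main}, \eqref{b1} and Gronwall's inequality give \eqref{b2}, with $S_N\vin$ in place of $\vin$. Since $S_N\vin$ is smooth, all Sobolev norms stay bounded, and $T_m>T_*$.

\underline{Step 2}: the limit. The approximations are bounded in $L^\infty(0,T_*;H^{s_0})$, and their time derivatives are bounded in $L^2(0,T_*;L^2)$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T_*];C^1)$. Write
\[
A_0^{-1}\partial_lF_l=\partial_l(A_0^{-1}F_l)-(\partial_lA_0^{-1})F_l .
\]
In this form the equation passes to the limit, so the limit solves \eqref{app} with $\eta=0$.

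The quantity $|\sigma w|$ increases with $\eta$, and $\|S_N\vin\|_{(\mu)}\le\|\vin\|_{(\mu)}$. Fatou's lemma therefore gives \eqref{b2} for the limit, and Lemma \ref{gam} gives \eqref{b1}. In particular $|v(t)-\vin|_\infty\le C\sqrt t$. After decreasing $T_*$, the solution stays in a compact neighborhood of $\cK$ near which $\chi=1$. It then solves \eqref{sys}.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

Lemma \ref{exist} with $\mu_j=2^{js}$ gives the existence statements and the bounds in both theorems. Uniqueness and continuity remain.

\begin{proof}
\underline{Step 1}: uniqueness and stability. Let $v$ be the solution of Lemma \ref{exist}, and let $\tilde v$ be any Lipschitz solution of \eqref{sys}, with flux $\tilde F_l$. Enlarge the cutoff $\chi$ so that it equals $1$ near both ranges, and take $\eta=0$. This does not change $\Gamma=\Gamma(v)$. Constants may now depend on the range and the Lipschitz norm of $\tilde v$. Put
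\[
w=\tilde v-v,\qquad\Theta=A_0(v)A_0(\tilde v)^{-1}-I,\qquad\zeta=\Theta^\top w .
\]
Both solutions are Lipschitz in $x$, so $|\nabla w|\le C$, $|\zeta|\le C|w|^2$ and $|\nabla\zeta|\le C|w|$. We have
\[
A_0(v)w_t=(I+\Theta)\big(\cN(\tilde v)-\cN(v)\big)+\Theta\cN(v).
\]
Since $w\in L^2H^1$ and $w_t\in L^2H^{-1}$, the function $y=(A_0(v)w,w)$ is absolutely continuous. By \eqref{g1},
\[
\tfrac12y'\le\big(\cN(\tilde v)-\cN(v),w+\zeta\big)+C\Gamma|w|_2^2 .
\]

Taylor's formula gives
\[
\tilde F_l-F_l=K_{lk}(v)\partial_kw+B_lw+K_{lk}'(v)[w]\partial_kw+O(|w|^2).
\]
In particular $|\tilde F_l-F_l|\le C(|\sigma\nabla w|+|w|)$, which controls the product with $\nabla\zeta$. By \eqref{gl} and $|\nabla w|\le C$, the scalar product of the last two terms with $\partial_lw$ is at most $C(|w||\sigma\nabla w|+|w|^2)$. The terms with $A_l$ and $g$ contribute $O(|w|_2^2)$ after an integration by parts. Hence
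\[
\tfrac12y'\le-\cQ_v(w)+C|w|_2|\sigma\nabla w|_2+C\Gamma|w|_2^2 .
\]
By Lemma \ref{lin}, $y'\le C(\Gamma+(\log\lambda)^\vartheta)y+C\lambda^{-2}$. By \eqref{b1} and Gronwall's inequality,
\[
y(t)\le C\lambda^{C_1\vartheta t}\big(y(0)+\lambda^{-2}\big)\qquad\text{for all }\lambda\ge e.
\]
If $\vartheta=0$, let $\lambda\to\infty$ to obtain uniqueness and \eqref{lip}. The constant in \eqref{lip} is uniform because there both solutions obey the bounds of Lemma \ref{exist}. If $\vartheta=1$ and $y(0)=0$, the same limit gives $y=0$ for $t\le1/C_1$. Repeating the argument gives uniqueness on the whole interval.

\underline{Step 2}: continuity in $H^s$ for $\vartheta=0$. Let $(\epsilon_N,\vin_N)$ converge in $[0,1]\times H^s$, with all data satisfying \eqref{class}. The dyadic tails of the data are uniformly small in $H^s$. So there is a nondecreasing sequence $\varpi_j\to\infty$, with $\varpi_0=1$ and $\varpi_{j+1}\le2\varpi_j$, such that the data are bounded in $\|\cdot\|_{(\mu)}$ for $\mu_j=2^{js}\varpi_j$.

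By \eqref{b2}, the solutions take values in a fixed compact subset of $H^s$. By \eqref{b1}, they are equicontinuous in $L^2$, and hence in $H^s$. Thus they belong to $C([0,T_*];H^s)$ and form a relatively compact set there. Every limit point solves the limit problem, so by Step 1 the whole sequence converges. This proves Theorem \ref{th1}.

\underline{Step 3}: smooth data. Apply \eqref{b2} with $\mu_j=2^{jr}$ for every $r\ge s$. The numbers $T_*$ and $\beta$ do not depend on $r$. So a set of data that satisfies \eqref{class} and is bounded in $C^\infty$ gives solutions bounded in every $L^\infty(0,T_*;H^r)$. By the equation, they are bounded in $C^\infty([0,T_*]\times\T^d)$. Compactness and uniqueness give continuous dependence as in Step 2. This proves Theorem \ref{th2}.
\end{proof}

\section{Vanishing viscosity limit}

From now on the coefficients are again the original ones in \eqref{sys}.

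\begin{proof}[Proof of Theorem \ref{th3}]
Apply Theorem \ref{th1} with $\cK$ a compact neighborhood of the range of $v^0$, and with $R=1+\sup_t\|v^0(t)\|_s$. Divide $[0,T]$ into finitely many intervals of length at most $T_*$. Suppose that $v^\epsilon\to v^0$ in $H^s$ at the left end of one of them. Then $v^\epsilon$ satisfies \eqref{class} at that time for small $\epsilon$. By Theorem \ref{th1}, it extends over the interval and converges to $v^0$ in $H^s$, uniformly in time. Induction gives the first assertion.

The difference $w=v^\epsilon-v^0$ vanishes initially and satisfies
\[
A_0(v^0)w_t+A_l(v^0)\partial_lw=f,\qquad|f|\le C|w|+C\epsilon\big(1+|\nabla^2v^\epsilon|\big).
\]
If $s\ge2$, then $|f|_2\le C(|w|_2+\epsilon)$. Since $v^0$ is $C^1$, the energy estimate for symmetric hyperbolic systems gives $|w|_2\le C\epsilon$. Interpolation with the $H^s$ bound yields \eqref{rate}.
\end{proof}

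\section{Necessity of the Frobenius conditions}

We choose $A_l$ to cancel the symmetric part of the first order term in the linearization. The remaining operator is symmetric in $L^2$, so any large value of its quadratic form forces fast growth.

\begin{proof}[Proof of Theorem \ref{th4}]
Recall that \eqref{H2} follows from \eqref{H1} and \eqref{ons}. By Lemma \ref{root}, applied after a cutoff, $\sigma$ is locally Lipschitz.

\underline{Step 1}: the system. Since $(\mathrm F_\vartheta)$ fails, we have $n\ge2$. After passing to a subsequence, there are indices $l_0,k_0$, states $p_\nu\to p_*\in\cV$, unit vectors $w_\nu,z_\nu$, and numbers $m_\nu>|\sigma(p_\nu)w_\nu|+|\sigma(p_\nu)z_\nu|$ such that the linear forms
\[
\Lambda_\nu(q)=\Omega_{l_0k_0}(p_\nu;q)(w_\nu,z_\nu)\qquad\text{satisfy}\qquad|\Lambda_\nu|>\nu\,\phi_\vartheta(m_\nu).
\]
As $\Lambda_\nu$ is bounded, $m_\nu\to0$. We may assume that $\Lambda_\nu/|\Lambda_\nu|\to\la e_*,\cdot\ra$ for a unit vector $e_*$.

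Choose a unit vector $e'\perp e_*$, and $\varrho>0$ such that the closed ball of radius $3\varrho$ about $p_*$ lies in $\cV$. Define
\[
Jw=\la e',w\ra e_*-\la e_*,w\ra e',\qquad p_c=p_*-\varrho e',\qquad q(v)=J(v-p_c).
\]
Then $q(p_*)=\varrho e_*$, so $\Lambda_\nu(q(p_\nu))\ge\frac\varrho2|\Lambda_\nu|$ for large $\nu$. The functions
\[
\bar v_\nu(x)=p_c+\exp(x_{k_0}J)(p_\nu-p_c)
\]
are periodic, take values in that ball for large $\nu$, and converge in $C^\infty$. They satisfy $\partial_k\bar v_\nu=\delta_{kk_0}q(\bar v_\nu)$. With no summation over $k_0$, set
\begin{gather*}
M_l(v)w=K_{lk_0}'(v)[w]q(v),\qquad A_l=\tfrac12(M_l+M_l^\top),\qquad\omega_l=\tfrac12(M_l-M_l^\top),\\
g=A_{k_0}q-(K_{k_0k_0}q)'[q].
\end{gather*}
These coefficients are smooth on $\cV$ and independent of $\nu$. By the choice of $g$, every $\bar v_\nu$ is a stationary solution.

Let $\cN$ be defined as in \eqref{app}. Up to a uniformly bounded term of order zero, the linearization of $\cN$ at $\bar v_\nu$ is
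\[
\cL_\nu w=\partial_l\big(K_{lk}(\bar v_\nu)\partial_kw\big)+\omega_l(\bar v_\nu)\partial_lw+\tfrac12\partial_l\big(\omega_l(\bar v_\nu)\big)w .
\]
This operator is symmetric in $L^2$, by \eqref{ons} and the antisymmetry of $\omega_l$.

\underline{Step 2}: a wave packet. Put
\[
\ell_\nu=\big(\log(e+1/m_\nu)\big)^\vartheta,\qquad\lambda=\lambda_\nu=\big\lceil\ell_\nu^{1/2}/m_\nu\big\rceil .
\]
Then $\lambda\to\infty$, and for large $\nu$
\begin{equation}\label{scales}
\lambda|\Lambda_\nu|\ge\nu\ell_\nu,\qquad\lambda^2m_\nu^2\le4\ell_\nu,\qquad(\log\lambda)^\vartheta\le C\ell_\nu .
\end{equation}
Fix a nonzero real function $\psi\in C_c^\infty(-1,1)$. For $x_{k_0}\in(-\pi,\pi]$, define
\[
W_\nu(x)=\psi(\lambda x_{k_0})\big(z_\nu\cos\lambda x_{l_0}+w_\nu\sin\lambda x_{l_0}\big).
\]
Since $|z_\nu\cos y+w_\nu\sin y|\ge\big||\cos y|-|\sin y|\big|$, we have $c/\lambda\le|W_\nu|_2^2\le C/\lambda$.

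On the support of $W_\nu$ we have $|\bar v_\nu-p_\nu|\le C/\lambda$. There, $|\sigma(\bar v_\nu)\nabla W_\nu|\le C(\lambda m_\nu+1)$. By \eqref{H2},
\[
\int\la K_{lk}(\bar v_\nu)\partial_kW_\nu,\partial_lW_\nu\ra\le C(\lambda^2m_\nu^2+1)/\lambda .
\]
In the first order term, the derivatives of $\psi$ drop out by antisymmetry. Whether or not $l_0=k_0$, we find
\begin{align*}
\la\omega_l(\bar v_\nu)\partial_lW_\nu,W_\nu\ra
&=\frac\lambda2\,\psi(\lambda x_{k_0})^2\,\Omega_{l_0k_0}\big(\bar v_\nu;q(\bar v_\nu)\big)(w_\nu,z_\nu)\\
&\ge\Big(\frac\varrho4\lambda|\Lambda_\nu|-C\Big)\psi(\lambda x_{k_0})^2 .
\end{align*}
With \eqref{scales}, this shows that for large $\nu$
\begin{equation}\label{ray}
(\cL_\nu W_\nu,W_\nu)\ge c\,\nu\ell_\nu\,\big(A_0(\bar v_\nu)W_\nu,W_\nu\big).
\end{equation}
We take $\vin_\nu=\bar v_\nu+\lambda^{-\sqrt\nu}W_\nu$. The $C^r$ norm of the perturbation is at most $C_r\lambda^{r-\sqrt\nu}$, which tends to zero for every $r$.

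\underline{Step 3}: nonlinear growth. Let $v$ be a solution as in the statement, and put $w=v-\bar v_\nu$. Constants now depend on $\cK$ and $R$, but not on $\nu$. The functions $v_t$, $\nabla w$ and $\nabla^2w$ are bounded. Expanding the equation at $\bar v_\nu$ therefore gives
\[
w_t=\mathcal Aw+f,\qquad\mathcal A=A_0(\bar v_\nu)^{-1}\cL_\nu,\qquad|f|\le C\big(|w|+|\nabla w|^2\big).
\]
Integration by parts gives $|\nabla w|_4^4\le C|w|_2|\nabla w|_4^2|\nabla^2w|_\infty$. Hence $|f|_2\le C|w|_2$.

The operator $\mathcal A$ is symmetric for the scalar product $(w,z)_*=(A_0(\bar v_\nu)w,z)$, whose norm we denote by $|\cdot|_*$. While $w\ne0$, let $Q(t)=(\mathcal Aw,w)_*/|w|_*^2$. Since $w\in CH^2\cap C^1L^2$ and $\mathcal A$ is symmetric, $(\mathcal Aw,w)_*$ has derivative $2(\mathcal Aw,w_t)_*$. As $(\mathcal A-Q)w$ is orthogonal to $w$,
\[
\tfrac12Q'|w|_*^2=|(\mathcal A-Q)w|_*^2+\big((\mathcal A-Q)w,f\big)_*\ge-\tfrac14|f|_*^2\ge-C|w|_*^2 .
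\]
By \eqref{ray}, $Q(t)\ge c\nu\ell_\nu-C$ for $t\le t_\nu$. Also $\frac d{dt}\log|w|_*\ge Q-C$. So $w$ never vanishes, and
\[
|w(t_\nu)|_2\ge c\exp\big(c\,\nu^{3/4}\ell_\nu\big)|w(0)|_2 .
\]
This gives \eqref{growth} for large $\nu$. If $\vartheta=1$, then by \eqref{scales} the right-hand side is at least
\[
c\,\lambda^{c\nu^{3/4}-\sqrt\nu-1/2},
\]
which tends to infinity. For large $\nu$ this contradicts the bound on $v$.
\end{proof}

\section{Proof of Corollary \ref{cor} and Proposition \ref{prop}}

\begin{proof}[Proof of Corollary \ref{cor}]
The conditions are sufficient by Theorems \ref{th1} and \ref{th2}. Conversely, let $(\mathrm F_\vartheta)$ fail, and suppose that the system of Theorem \ref{th4} is well posed in $C^\infty$. Then the solutions with data $\vin_\nu$ converge in $C^\infty$ on a fixed time interval. In particular they are bounded in $C^2$ and take values in a fixed compact subset of $\cV$. For $\vartheta=1$ this contradicts Theorem \ref{th4}. For $\vartheta=0$, estimate \eqref{growth} rules out $L^2$-stability. This proves (1) and (2).

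For (3), fix a closed ball in $\cV$. Let $\Psi(r)$ be the maximum of $|\Omega_{lk}(v;q)(w,z)|$ over all $l,k$, all $v$ in the ball, and all unit vectors $q,w,z$ with $\la Dw,w\ra+\la Dz,z\ra\le r^2$. Set $\Psi(r)=0$ if there are none. The function $\Psi$ is bounded and subanalytic. So either it vanishes for small $r>0$, or $\Psi(r)\sim cr^\alpha$ as $r\to0$ for some $c>0$ and some rational $\alpha$; see \cite{BM}. Condition $(\mathrm F_1)$ forces $\alpha\ge1$. Hence $\Psi(r)\le Cr$, which is $(\mathrm F_0)$ on the ball.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
All estimates are on a compact subset of $\cV$. Inequality \eqref{gl} holds there, since its proof uses only (H). So does the scalar inequality $|\nabla\kappa|\le C\sqrt\kappa$ for smooth $\kappa\ge0$.

(1) For $n=1$ we have $\Omega=0$. For $n\ge2$, let $\sigma_1\ge\dots\ge\sigma_n$ be the eigenvalues of $\sigma$, with orthonormal eigenvectors $e_a$. In both cases $\sigma_1\le C\sigma_{n-1}$. For $a\ne b$ and $|q|=1$, \eqref{gl} gives
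\[
|\Omega_{lk}(v;q)(e_a,e_b)|\le C\sigma_1\le C(\sigma_a+\sigma_b).
\]
The diagonal entries vanish. Expanding $w$ and $z$ in this basis gives $(\mathrm F_0)$.

(2) Here $|\sigma w|^2$ is comparable to $\sum_r\kappa_r|y_r'w|^2$, and (H) follows. The one-form $\la K_{lk}q,dv\ra$ is a sum of terms $\kappa_rb\,dy$, where $b$ is smooth and $y$ is a component of $y_r$. The differential of such a term is $d(\kappa_rb)\wedge dy$, and $|d(\kappa_rb)|\le C\sqrt{\kappa_r}$. This gives $(\mathrm F_0)$.

(3) Here $|\sigma w|^2=\la\theta,w\ra^2+\kappa|w|^2$. For unit vectors, $m=|\sigma w|+|\sigma z|\ge2\sqrt\kappa$, and
\[
\Omega(v;q)(w,z)=\la\theta,q\ra\,a'(\tau)\big(w^{(2)}z^{(3)}-w^{(3)}z^{(2)}\big)+O(m),
\]
where superscripts denote components. So the stated bound on $a'$ is sufficient. For its necessity, take $q=(1,0,0)$, $w=(0,1,0)$ and $z=(-a,0,1)/\sqrt{1+a^2}$, for which $m=2\sqrt\kappa$.
\end{proof}

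\end{document}
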